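\documentclass[envcountsame,runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\hit}{\texttt{hit}}
\newcommand{\miss}{\texttt{miss}}
\newcommand{\crash}{\texttt{crash}}

\title{A Direct Proof of the Quantitative Safety-Liveness Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Direct Proof of the Quantitative Decomposition}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A quantitative property assigns to each infinite trace a value in a complete
lattice. Henzinger, Mazzocchi, and Sara\c{c} proved that every such property
is the pointwise minimum of its safety closure, which is safe, and a live
property. We keep their construction and simplify its proof. The identity, the
liveness of one part, and the safety of the other are all read off a single
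chain of three inequalities. The argument needs no lemma, no limit, and no
proof by contradiction, and it uses nothing about the prefix relation. We also
show that, on totally ordered domains, their construction is the only one that
computes the live part pointwise from the property and its closure.
\end{abstract}

\section{Introduction}

Safety and liveness describe what finite observations can refute. A boolean
property is safe if each violation shows up in a finite prefix, and live if no
finite prefix rules out satisfaction. By a theorem of Alpern and
Schneider~\cite{AS85}, these two kinds of properties generate all others: any
set of traces is the intersection of a safe set and a live set.

Henzinger, Mazzocchi, and Sara\c{c}~\cite{HMS23} extended this theorem to
properties $\varPhi$ with values in a complete lattice. They explain their
definitions with a \emph{ghost monitor}, which knows, after each prefix $s$,
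the supremum $\varPhi[s]$ of the values that are still possible. The monitor
rejects the hypothesis $\varPhi(f)\geq v$ once $\varPhi[s]\not\geq v$. Safety
asks that every wrong hypothesis be rejected eventually. Liveness asks that, on
each trace whose value is not the top element, some wrong hypothesis survive
forever. The main result of~\cite{HMS23} writes every $\varPhi$ as
$\min(\varPhi^*,\varPsi)$, where the safety closure $\varPhi^*$ is safe and
$\varPsi$ is live.

This statement involves three monitors, one for each of $\varPhi$,
$\varPhi^*$, and $\varPsi$, but it is enough to study the first. The monitor of
$\varPhi^*$ lies below it and so rejects at least as much, which gives safety.
The monitor of $\varPsi$ lies above it and so rejects at most as much, which
gives liveness. Our proof consists of this comparison.

The original proof is not long, and the gain is correspondingly modest. The
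theorem and the property $\varPsi$ are those of~\cite{HMS23}. Our contribution
is a shorter verification, which absorbs the supporting proposition on safety
closures, and a characterization of the pointwise constructions that could
replace $\varPsi$.

\paragraph*{\bf Overview.}
Section~2 recalls the definitions. Section~3 proves the decomposition theorem,
then describes the alternative constructions and compares the proof with the
original one. Section~4 concludes.

\paragraph*{\bf Related Work.}
The distinction between safety and liveness is due to Lamport~\cite{Lam77}, and
the boolean decomposition to Alpern and Schneider~\cite{AS85}. Gumm~\cite{Gum93}
moved the decomposition to complete boolean algebras, and Manolios and
Trefler~\cite{MT03} to modular complemented lattices. Both rely on complements,
which are missing already when the values form a three-element chain. Amjad,
van Glabbeek, and O'Connor~\cite{AGO26} recently gave a new, mechanized proof
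of the boolean theorem through definitive prefixes.

For multi-valued properties, Li, Droste, and Lei~\cite{LDL17} introduced the
function $s\mapsto\varPhi[s]$ and the closure $\varPhi^*$, and showed that the
closure is safe. Their decomposition concerns distributive lattices and a
weaker notion of liveness. The closest work is~\cite{HMS23}, whose theorem
reappears in the journal article~\cite{BHMS25} together with decompositions of
quantitative automata. We know of no proof of this theorem outside that line of
work. Section~\ref{sec:related} identifies the steps that we take
from~\cite{HMS23}.

\section{Quantitative Properties}

All definitions in this section are those of~\cite{HMS23}. Fix an alphabet
$\Sigma$ and a complete lattice $\D$ with greatest element $\top$. The order of
$\D$ may be partial, and $\min$ and $\max$ denote the binary meet and join. We
write $s\prec f$ when $s\in\Sigma^*$ is a prefix of the trace
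$f\in\Sigma^\omega$. A \emph{property} is a function
$\varPhi:\Sigma^\omega\to\D$, and properties are compared and combined
pointwise. For $s\in\Sigma^*$, we abbreviate
\[
  \varPhi[s]=\sup\{\varPhi(f)\mid s\prec f\}
            =\sup_{g\in\Sigma^\omega}\varPhi(sg).
\]

\begin{definition}[Safety]
A property $\varPhi$ is \emph{safe} if, whenever $\varPhi(f)\not\geq v$ for a
trace $f$ and a value $v$, some $s\prec f$ has $\varPhi[s]\not\geq v$.
\end{definition}

\begin{definition}[Liveness]
A property $\varPhi$ is \emph{live} if, whenever $\varPhi(f)<\top$ for a trace
$f$, some value $v$ has $\varPhi(f)\not\geq v$ and $\varPhi[s]\geq v$ for all
$s\prec f$.
\end{definition}

\begin{definition}[Safety closure]
The \emph{safety closure} of $\varPhi$ is given by
$\varPhi^*(f)=\inf_{s\prec f}\varPhi[s]$.
\end{definition}

\emph{Co-safety}, \emph{co-liveness}, and the \emph{co-safety closure}
$\varPhi_*$ are the same three notions for the reversed order on $\D$.

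\section{The Quantitative Safety-Liveness Decomposition}

We begin with a property that is neither safe nor live.

\begin{example}
Consider a cache with $\Sigma=\{\hit,\miss,\crash\}$ and $\D=[0,1]$. Let
$\varPhi(f)=0$ if $f$ contains $\crash$. Otherwise, let $\varPhi(f)$ be the hit
rate, that is, the limit inferior of the fraction of $\hit$ in the prefixes of
$f$. Then $\varPhi[s]$ is $0$ if $s$ contains $\crash$, and $1$ otherwise.
Safety fails on $\miss^\omega$, and liveness fails on $\crash^\omega$.

The closure $\varPhi^*$ is $0$ on traces that crash and $1$ on all others. Let
$\varPsi$ be $1$ on traces that crash and the hit rate on all others. Then
$\varPhi=\min(\varPhi^*,\varPsi)$, and the three monitors satisfy
$\varPhi^*[s]=\varPhi[s]\leq\varPsi[s]=1$.
\qed\end{example}

In general, $\varPsi$ is obtained by raising $\varPhi$ to $\top$ wherever the
closure already has the right value.

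\begin{theorem}[Henzinger, Mazzocchi, and Sara\c{c}~\cite{HMS23}]
\label{thm:main}
Let $\varPhi$ be any property, and define
\[
  \varPsi(f)=
  \begin{cases}
    \top       & \text{if } \varPhi(f)=\varPhi^*(f),\\
    \varPhi(f) & \text{otherwise.}
  \end{cases}
\]
Then $\varPhi=\min(\varPhi^*,\varPsi)$, the property $\varPsi$ is live, and the
property $\varPhi^*$ is safe.
\end{theorem}

\begin{proof}
The value $\varPhi(f)$ is a lower bound of $\{\varPhi[s]\mid s\prec f\}$, and
$\varPhi^*(f)$ is the greatest one. Since also $\varPhi\leq\varPsi$, we have
\begin{equation}\label{eq:chain}
  \varPhi(f)\;\leq\;\varPhi^*(f)\;\leq\;\varPhi[s]\;\leq\;\varPsi[s]
  \qquad\text{whenever } s\prec f.
\end{equation}

\noindent\emph{Minimum.}
Both $\varPhi^*(f)$ and $\varPsi(f)$ are at least $\varPhi(f)$, and one of them
equals it.

\smallskip\noindent\emph{Liveness.}
If $\varPsi(f)<\top$, then $\varPsi(f)=\varPhi(f)\neq\varPhi^*(f)$.
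By~\eqref{eq:chain}, the value $v=\varPhi^*(f)$ satisfies
$\varPsi(f)<v\leq\varPsi[s]$ for all $s\prec f$.

\smallskip\noindent\emph{Safety.}
If the infimum $\varPhi^*(f)$ is not at least $v$, then $\varPhi[s]\not\geq v$
for some $s\prec f$. By~\eqref{eq:chain}, $\varPhi[s]$ bounds $\varPhi^*$ on
every trace that extends $s$. So $\varPhi^*[s]\leq\varPhi[s]$, and hence
$\varPhi^*[s]\not\geq v$.
\qed\end{proof}

Reversing the order on $\D$ gives the dual statement: $\varPhi_*$ is co-safe,
and $\varPhi$ is the maximum of $\varPhi_*$ and a co-live property.

\begin{remark}
The proof never concatenates or compares prefixes. It therefore holds verbatim
for any set of behaviors $f$, any set of observations $s$, and any relation
$\prec$ between them, with $\varPhi[s]=\sup\{\varPhi(f)\mid s\prec f\}$. This
covers infinite trees with their finite prefixes, and the points of a
topological space with their open neighborhoods.
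\end{remark}

\subsection{Alternative Constructions of the Liveness Part}

One may hope to shorten the proof further by choosing a different $\varPsi$.
We settle this for constructions that use only the two values $\varPhi(f)$ and
$\varPhi^*(f)$, as the boolean one does. Nothing in this subsection is needed
for Theorem~\ref{thm:main}.

A \emph{rule} is a function $F$ that maps each pair $a\leq b$ of values to a
value $F(a,b)$. It is \emph{correct} if, for every $\varPhi$, the property
$\varPsi_F(f)=F(\varPhi(f),\varPhi^*(f))$ is live and satisfies
$\varPhi=\min(\varPhi^*,\varPsi_F)$. Theorem~\ref{thm:main} uses the rule $F_0$
with $F_0(a,a)=\top$ and $F_0(a,b)=a$ for $a<b$. On a total order, this is the
G\"odel implication from $b$ to $a$.

\begin{proposition}\label{prop:rules}
Let $|\Sigma|\geq 2$. A rule $F$ is correct iff
\[
  F(a,a)=\top \quad\text{and}\quad \min(b,F(a,b))=a
  \qquad\text{for all } a\leq b.
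\]
Consequently, $F_0$ is the least correct rule, and it is the only correct rule
when $\D$ is totally ordered.
\end{proposition}

\begin{proof}
Let $F$ be correct. If $\varPhi$ is the constant $a$, then so is $\varPhi^*$,
and $\varPsi_F$ is the constant $F(a,a)$. A constant property rejects each
wrong hypothesis at once, so it is live only if its value is $\top$. Hence
$F(a,a)=\top$. Next, given $a\leq b$, let $\varPhi$ be $a$ on one trace $f$ and
$b$ on all others. Every prefix of $f$ extends to another trace, so
$\varPhi^*(f)=b$. The decomposition at $f$ gives $\min(b,F(a,b))=a$.

Conversely, assume both equations. The second gives
$\varPhi=\min(\varPhi^*,\varPsi_F)$, and so $\varPhi\leq\varPsi_F$. Let
$\varPsi_F(f)<\top$ and $v=\varPhi^*(f)$. By the first equation,
$v\neq\varPhi(f)=\min(v,\varPsi_F(f))$, which means $\varPsi_F(f)\not\geq v$.
Moreover, $v\leq\varPhi[s]\leq\varPsi_F[s]$ for all $s\prec f$. Thus
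$\varPsi_F$ is live.

Finally, the equations imply $F\geq F_0$. In a total order, $a<b$ and
$\min(b,F(a,b))=a$ force $F(a,b)=a$, so $F=F_0$.
\qed\end{proof}

When $\D$ is a boolean algebra, the rule $F(a,b)=\max(a,\neg b)$ satisfies both
equations. It is the formula of Alpern and Schneider, and it coincides with
$F_0$ when $\D$ has two elements.

\subsection{Related Proofs of the Decomposition}\label{sec:related}

We compare with the January 2023 arXiv version of~\cite{HMS23}. There,
Section~5.1 proves the decomposition, and a proposition in Section~3 supplies
the facts that $\varPhi^*$ is above $\varPhi$ and is safe. The two proofs differ
in three places.
\begin{enumerate}
\item The inequality $\varPhi\leq\varPhi^*$ is obtained there by writing
  $\varPhi^*(f)$ as the limit of a decreasing sequence of suprema. Here it is
  the defining property of an infimum.
\item The safety of $\varPhi^*$ is proved there by contradiction, from the
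  auxiliary inequality $\varPhi^*[s]\leq\varPhi[s]$. That inequality is derived
  by treating separately the prefixes of $sg$ that lie within $s$ and those
  that extend $s$. Here the prefix $s$ alone suffices.
\item The liveness of $\varPsi$ is proved there by a second contradiction. The
  negated liveness condition is written with $\varPhi$ in place of $\varPsi$,
  which leaves the step $\varPhi[s]\leq\varPsi[s]$ implicit. The argument also
  passes from $\not\geq$ to $<$, a step that is not available in general
  partial orders. Here the required value is exhibited directly, and the second
  step does not arise.
\end{enumerate}

The individual ingredients are not new. The value $v=\varPhi^*(f)$ is used in
Section~5 of~\cite{HMS23}. Bounding an infimum by one of its terms is how
Section~4.1 of that paper shows that $\inf$-properties are safe, and it is the
classical reason why an infimum of upper semicontinuous functions is upper
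semicontinuous. The simplification is that~\eqref{eq:chain} carries the whole
theorem, so that no theory of the closure has to be developed first.

\section{Conclusion}

The quantitative safety-liveness decomposition follows, for every property over
every complete lattice, from the chain
$\varPhi(f)\leq\varPhi^*(f)\leq\varPhi[s]\leq\varPsi[s]$. On totally ordered
domains, Proposition~\ref{prop:rules} shows that no other pointwise rule can
replace the construction of~\cite{HMS23}. The proof does not address whether
the two parts can be expressed in the same formalism as $\varPhi$; for
quantitative automata, that question is treated in~\cite{BHMS25}.

\end{document}
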